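\documentclass{amsart}
\usepackage{hyperref,enumerate,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\title[Univoque sets for arbitrary alphabets]{Hausdorff dimension and measure of univoque sets for arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finitely many real digits $d_i$ and bases $q_i$ define expansions $\sum_{k\ge1} d_{i_k}/(q_{i_1}\cdots q_{i_k})$. Let $\cU$ be the set of numbers with exactly one expansion. For two digits, Lu, Steiner and Zou determined the Hausdorff dimension of~$\cU$. With more digits, the representable numbers can form a Cantor set with overlaps, where lexicographic methods do not apply. We prove that $\dim_H\cU$ equals the similarity dimension~$s$ if and only if $s\le1$ and there is no exact overlap, and we give an analogue in~$\R^d$. For a single base larger than the number of digits, with exponentially separated digit differences, we prove that almost every expansion is unique and that $\dim_H\cU$ is continuous at the given system. This establishes, for these systems, an assertion of Bandt and Graf (1992) whose proof has a gap. When the representable numbers form an interval, we obtain a dimension formula and continuity for any number of digits.
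\end{abstract}

\maketitle

\section{Introduction}

An \emph{alphabet--base system} is a family $\cS=((d_i,q_i))_{i\in A}$ of pairs of real numbers with $|q_i|>1$, where $A=\{0,\dots,m\}$, $m\ge1$; cf.~\cite{KLZ}. A sequence $i_1i_2\cdots\in A^\infty$ is an \emph{expansion} of the number
\[
\pi_\cS(i_1i_2\cdots):=\sum_{k=1}^\infty\frac{d_{i_k}}{q_{i_1}\cdots q_{i_k}}.
\]
The set $J_\cS:=\pi_\cS(A^\infty)$ is the attractor of the maps $f_i(x)=(x+d_i)/q_i$, and every self-similar subset of the line arises in this way. The \emph{univoque set} and the \emph{set of unique expansions} are
\[
\cU_\cS:=\{x\in J_\cS:\#\pi_\cS^{-1}(x)=1\},\qquad U_\cS:=\pi_\cS^{-1}(\cU_\cS).
\]
Put $r_i=1/|q_i|$. The \emph{similarity dimension} $s$ is defined by $\sum_i r_i^s=1$, and $\dim_H\cU_\cS\le\dim_HJ_\cS\le s$. The \emph{natural measure} $\mu$ is the image under $\pi_\cS$ of the Bernoulli measure with weights~$r_i^s$. An \emph{exact overlap} is an equality $f_{i_1}\circ\dots\circ f_{i_n}=f_{j_1}\circ\dots\circ f_{j_n}$ for two different words.

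For consecutive integer digits and one base, $\dim_H\cU_\cS$ is understood through the work of Glendinning and Sidorov~\cite{GS}, Komornik, Kong and Li~\cite{KKL}, and Allaart and Kong~\cite{AK}. For two digits and bases $q_0,q_1>1$, Komornik, Steiner and Zou~\cite{KSZ} found where the dimension is positive, and Lu, Steiner and Zou~\cite{LSZ} gave a formula for it and proved its continuity. In all these cases, either the pieces $f_i(J_\cS)$ are disjoint or $J_\cS$ is an interval. In the second case $\cU_\cS$ is the survivor set of an interval map with finitely many holes; see also~\cite{BDJ}.

With three digits there is another possibility: $J_\cS$ can be a Cantor set whose pieces meet. The hole is then the \emph{critical set}
\[
\mathcal C:=\bigcup_{i\ne j}f_i(J_\cS)\cap f_j(J_\cS),
\]
for which no lexicographic description is available. Bandt and Graf~\cite{BG} asserted that $\dim_HJ_\cS=s$ implies $\mu(\mathcal C)=0$, or equivalently $\mu(\cU_\cS)=1$. Simon and Solomyak~\cite{SS} pointed out a gap in the proof, and the problem is discussed as open in the recent paper of Simon and Xiao~\cite{SX}. The assertion holds when $J_\cS$ has positive $s$-dimensional packing measure, and for almost every parameter in transversal families with $s<1$; see \cite{PSS,SX}.

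Two natural approaches fail, even for the weaker statement $\dim_H\cU_\cS=s$. If $\dim_H\mu=s$, then $\pi_\cS$ is injective on a set of full measure (see \cite{FH,SX}), but a typical point might have further expansions outside this set. Nor can $\mathcal C$ be discarded for its dimension: Simon and Xiao showed that $\dim_H\mathcal C=\dim_HJ_\cS=s$ for the digits $0,1,\sum_{k\ge0}4^{-2^k}$ in base~$4$.

Our first result settles the dimension form of the problem for all self-similar sets on the line.

\begin{theorem}\label{t:line}
For every alphabet--base system $\cS$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\dim_H\cU_\cS=s$.
\item $\dim_HJ_\cS=s$.
\item $s\le1$ and $\cS$ has no exact overlap.
\end{enumerate}
\end{theorem}

The equivalence of (ii) and (iii) is the exact overlaps conjecture, recently proved by OpenAI~\cite{OAI} and by Kittle and Kogler~\cite{KK}, after the work of Hochman~\cite{Ho1}. Our contribution is~(i). It comes from the next theorem, which, like all our other results, does not depend on \cite{OAI,KK}. The definitions above extend to any finite family $\cS=(f_i)_{i\in A}$ of contracting similarities of~$\R^d$ with ratios~$r_i$, where $\pi_\cS(i_1i_2\cdots)=\lim_nf_{i_1}\circ\dots\circ f_{i_n}(0)$. We write $\dim_H\mu=\inf\{\dim_HF:\mu(F)>0\}$.

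\begin{theorem}\label{t:Rd}
Let $\cS$ be a finite family of contracting similarities of~$\R^d$. Assume that $\dim_H\mu=s$, or that $\dim_HJ_\cS=s$ and all maps have the same linear part. Then $\dim_H\cU_\cS=s$.
\end{theorem}

Next we turn to the measure form. For a finite set $D\subset\R$ and $q>1$, let $(D,q)$ be the system with digit set $D$ and all bases equal to~$q$. It is \emph{exponentially separated} if there is $\rho>0$ such that, for infinitely many~$n$, the values $\sum_{l=1}^nz_lq^{-l}$ of any two different words $z\in D^n$ differ by at least~$\rho^n$.

\begin{theorem}\label{t:ae}
Let $2\le\#D<q$, and let $(D-D,q)$ be exponentially separated. Then the following holds for $\cS=(D,q)$.
\begin{enumerate}[\upshape(i)]
\item For every Bernoulli measure on $D^\infty$ with positive weights, almost every sequence is a unique expansion. In particular, $\mu(\mathcal C)=0$.
\item $U_\cS$ contains subshifts of finite type with entropy arbitrarily close to $\log\#D$.
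\item The function $\cS'\mapsto\dim_H\cU_{\cS'}$, defined on all alphabet--base systems with $\#D$ digits, is continuous at~$\cS$.
\end{enumerate}
\end{theorem}

For each $D$, the separation hypothesis holds for all $q$ outside a set of Hausdorff dimension zero \cite[Theorem~1.8]{Ho1}. For algebraic $q$ and~$D$, it only asks that $(D-D,q)$ has no exact overlap~\cite{Ho1}. Thus it holds for $D=\{0,1,3\}$ and every rational $q\in(3,4)$. We do not prove the assertion of Bandt and Graf in full: Theorem~\ref{t:ae} leaves out unequal bases, the case $s=1$, and systems that fail the separation hypothesis.

\begin{example}
Let $D=\{0,1,t\}$ and $q=3$, so that $J_\cS$ is a projection of the one-dimensional Sierpi\'nski gasket. It has dimension~$1$ for irrational~$t$ \cite{Ho1}. For a reduced fraction $t=a/b$, it has dimension~$1$ exactly when $3$ divides $a+b$ \cite{Ke}. By Theorem~\ref{t:Rd}, both statements also hold for~$\cU_\cS$. Hence $t\mapsto\dim_H\cU_\cS$ is discontinuous on a dense set, and the continuity theorem of~\cite{LSZ} fails for three digits.

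In the plane, Theorem~\ref{t:Rd} and \cite[Theorem~1.16]{Ho2} show that the univoque set of the fat Sierpi\'nski gasket in base~$\beta$, studied in~\cite{KL}, has dimension $\log3/\log\beta$ for all $\beta\in[\sqrt3,2)$ outside a set of dimension zero.
\end{example}

\begin{example}
Let $t$ be irrational, $\{0,1,t\}\subseteq D\subseteq\{0,1,t,1+t\}$, and let $q>\#D$ be an integer. The values of two different words in $(D-D)^n$ differ by $(a+bt)q^{-n}$, with integers $|a|,|b|<q^n$ that are not both zero. If a convergent of $t$ has its denominator in $(q^n,q^{n+1}]$, then $|a+bt|\ge q^{-n-1}/2$. So Theorem~\ref{t:ae} applies for \emph{every} irrational~$t$. This includes the example of Simon and Xiao.

The weights have to be positive. For $D=\{0,1,t,1+t\}$, $q=5$ and $t=\sum_{k\ge0}5^{-2^k}$, the only unique expansion in $\{0,t\}^\infty$ is~$0^\infty$.
\end{example}

Finally, we treat the case where all $q_i>1$ and $J_\cS$ is a non-degenerate interval. Let $I_k=(a_k,b_k)$, $1\le k\le p$, be the interiors of the components of the sets $J_\cS\setminus\bigcup_{j\ne i}f_j(J_\cS)$, and let $i(k)$ be the index $i$ belonging to~$I_k$. We use one-sided points $x^-<x<x^+$, with $x^+\in I_k$ if $a_k\le x<b_k$ and $x^-\in I_k$ if $a_k<x\le b_k$. On $I_k$, let $T=f_{i(k)}^{-1}$ (keeping the side) and $g=r_{i(k)}$. Elsewhere, let $g=0$ and let $T$ be the identity. For $c,c'\in\{a_k^+,b_k^-:1\le k\le p\}$, set
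\[
N_{c,c'}(t):=\varepsilon_c\sum_{n\ge1:\ T^nc<\hat c'}\big(g(c)g(Tc)\cdots g(T^{n-1}c)\big)^t,\qquad K_\cS(t):=\det(\mathrm{Id}-N(t)),
\]
where $\varepsilon_c=\pm1$ is the side of $c$, and $\hat c'$ is the real number underlying~$c'$.

\begin{theorem}\label{t:interval}
Let all $q_i>1$ and let $J_\cS$ be a non-degenerate interval. Then $\dim_H\cU_\cS$ is the largest positive root of~$K_\cS$, or $0$ if there is no such root. The restriction of $\cS\mapsto\dim_H\cU_\cS$ to these systems is continuous.
\end{theorem}

This last theorem is closer to earlier work. Its proof adapts weighted kneading theory \cite{MT,BR,RT}, and Raith~\cite{Ra} proved continuity with respect to the holes of a fixed interval map.

Section~\ref{s:dim} contains the proofs of Theorems~\ref{t:line} and~\ref{t:Rd}, Section~\ref{s:ae} that of Theorem~\ref{t:ae}, and Section~\ref{s:int} that of Theorem~\ref{t:interval}. We omit the index $\cS$ when the system is fixed.

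\section{Hausdorff dimension of $\cU_\cS$ in the absence of dimension drop}\label{s:dim}

An expansion is unique when it is both greedy and lazy. We show that the sets of greedy and of lazy expansions have a large intersection property in the sense of Falconer \cite{Fa,FP}, and then pass from $A^\infty$ to~$\R^d$.

After rescaling, $\operatorname{diam}J\le1$. For a word $w=w_1\cdots w_n$, let $f_w=f_{w_1}\circ\dots\circ f_{w_n}$, $r_w=r_{w_1}\cdots r_{w_n}$ and $[w]=wA^\infty$. The empty word has $r_w=1$, and $\sigma$ denotes the shift. For $X\subseteq A^\infty$ and $t>0$, let
\[
M^t(X):=\inf\Big\{\sum_{w\in W}r_w^t: X\subseteq\bigcup_{w\in W}[w]\Big\},\qquad \dim X:=\inf\{t>0:M^t(X)=0\}.
\]
Then $M^t$ is countably subadditive, non-increasing in~$t$ and at most~$1$, and $M^t(wX)=r_w^tM^t(X)$. Moreover, $\dim_H\pi(X)\le\dim X\le s$. The iteration of covers in the next lemma is familiar from~\cite{BG}.

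\begin{lemma}\label{l:01}
Let $\sigma(X)\subseteq X$. Then $M^t(X)\in\{0,1\}$ for all $t>0$. If $\dim X=s$, then
\begin{equation}\label{e:large}
M^t(X\cap[u])=r_u^t\quad\text{for all words $u$ and all }0<t<s.
\end{equation}
\end{lemma}

\begin{proof}
If the cylinders $[w]$, $w\in W$, cover $X$, then $X\subseteq\bigcup_{w\in W}wX$, so $M^t(X)\le M^t(X)\sum_{w\in W}r_w^t$. Thus $M^t(X)\le M^t(X)^2$, which gives the first claim.

Let $\dim X=s$, and write $X\cap[u]=uY$ with $u\in A^n$. For $t<\tau<s$, we have
\[
1=M^\tau(X)\le r_u^\tau M^t(Y)+\sum_{v\in A^n\setminus\{u\}}r_v^\tau .
\]
Letting $\tau\to s$ gives $1\le r_u^sM^t(Y)+1-r_u^s$. Hence $M^t(Y)=1$.
\end{proof}

The following is a symbolic version of Falconer's intersection theorem.

\begin{lemma}\label{l:inter}
A countable intersection of $G_\delta$ sets satisfying \eqref{e:large} satisfies~\eqref{e:large}.
\end{lemma}

\begin{proof}
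Since \eqref{e:large} passes to supersets, it is enough to consider open sets $O_1,O_2,\dots$. Let $0<t<s$ and $\sum_{w\in W}r_w^t<r_u^t$. We must find a point of $[u]\cap\bigcap_kO_k$ with no prefix in~$W$. Let $\lambda(v)$ be the sum of $r_w^t$ over the $w\in W$ that start with~$v$. Call $v$ \emph{light} if it has no prefix in $W$ and $\lambda(v)<r_v^t$. The word $u$ is light.

Let $v$ be light, and write $O_k\cap[v]$ as a disjoint union of cylinders $[v']$ with $v'$ longer than~$v$. Suppose that no $v'$ is light. Let $V$ be the set of those $v'$ that have no prefix in~$W$; they satisfy $r_{v'}^t\le\lambda(v')$. Let $W'$ be the set of words in $W$ that are prefixes of the other~$v'$. The words of $W'$ start with~$v$, and none of them starts with a word of~$V$. The cover given by $V\cup W'$ therefore shows that $M^t(O_k\cap[v])\le\lambda(v)<r_v^t$, contradicting~\eqref{e:large}.

So every light word has a longer light extension whose cylinder lies in~$O_k$. Starting from $u$ and extending for $k=1,2,\dots$, we obtain the required point.
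\end{proof}

\begin{proposition}\label{p:symb}
If $\dim_HJ=s$, then $U$ satisfies \eqref{e:large}. In particular, $\dim U=s$.
\end{proposition}

\begin{proof}
The fibres of $\pi$ are compact, so each has a lexicographically largest element. Let $G$ be the set of these greedy expansions. The set
\[
E^+=\{u_1u_2\cdots:\pi(u_1u_2\cdots)\in f_j(J)\text{ for some }j>u_1\}
\]
is closed, and $G=\bigcap_{n\ge0}\sigma^{-n}(A^\infty\setminus E^+)$. Hence $G$ is a $G_\delta$ set with $\sigma(G)\subseteq G$. As $\pi(G)=J$, we have $\dim G=s$, and $G$ satisfies \eqref{e:large} by Lemma~\ref{l:01}. The same holds for the set $G'$ of lexicographically smallest expansions. Now apply Lemma~\ref{l:inter} to $U=G\cap G'$.
\end{proof}

To pass to $\R^d$, we use the following property of~$\mu$.
\begin{enumerate}
\item[(R)] For each $0<\tau<s$ there is $c>0$ such that, for all small $\rho$, every union $F$ of at most $\rho^{-\tau}$ balls of radius $\rho$ satisfies $\mu(F)\le\rho^c$.
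\end{enumerate}
For $0<\delta<1$, let $\Lambda_\delta$ be the set of words $w$ with $r_w\le\delta$ and $r_v>\delta$ for all proper prefixes~$v$. Their cylinders partition $A^\infty$, and $r_w>r_{\min}\delta$, where $r_{\min}=\min_ir_i$.

\begin{lemma}\label{l:transfer}
If {\upshape(R)} holds and $\dim X=s$, then $\dim_H\pi(X)=s$.
\end{lemma}

\begin{proof}
Suppose that $\dim_H\pi(X)<\tau<s$, and take $c<s$ as in~(R). For every large $n_0$, we can cover $\pi(X)$ by sets $F_n$, $n\ge n_0$, where $F_n$ is a union of at most $2^{n\tau}$ balls of radius $2^{-n-1}$. Let $W_n$ be the set of $w\in\Lambda_{2^{-n-1}}$ such that $f_w(J)$ meets~$F_n$. These sets $f_w(J)$ lie in the doubled balls, so $\sum_{w\in W_n}r_w^s\le2^{-cn}$. Hence $\sum_{w\in W_n}r_w^{s-c/2}=O(2^{-cn/2})$. Summing over $n\ge n_0$ and letting $n_0\to\infty$ gives $M^{s-c/2}(X)=0$, a contradiction.
\end{proof}

The next lemma amounts to the right continuity of the $L^q$ dimensions at $q=1$; cf.\ \cite{PS,ShS}. We include the argument.

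\begin{lemma}\label{l:R1}
If $\dim_H\mu=s$, then {\upshape(R)} holds.
\end{lemma}

\begin{proof}
Let $\cD_\delta$ be the grid of half-open cubes of side $\delta$, and $S(\delta)=\sum_{Q\in\cD_\delta}\mu(Q)^{1+\alpha}$ with $\alpha>0$. We claim that
\begin{equation}\label{e:sub}
S(\delta\delta')\le S(\delta')\int\big(C\mu(B(x,C\delta))\big)^\alpha\,d\mu(x)\qquad(0<\delta<1,\ 0<\delta'\le1),
\end{equation}
where $C\ge2+\sqrt d$ depends only on $d$ and $r_{\min}$. For $Q\in\cD_{\delta\delta'}$, let $m_Q$ be the sum of $r_w^s$ over the $w\in\Lambda_\delta$ such that $f_w(J)$ meets~$Q$. For each such $w$ and each $x\in f_w(J)$, we have $m_Q\le\mu(B(x,C\delta))$. Since $\mu=\sum_{w\in\Lambda_\delta}r_w^sf_w\mu$, Jensen's inequality gives
\[
\mu(Q)^{1+\alpha}\le m_Q^\alpha\sum_{w\in\Lambda_\delta}r_w^s\mu(f_w^{-1}Q)^{1+\alpha}\le\sum_{w\in\Lambda_\delta}r_w^s\mu(f_w^{-1}Q)^{1+\alpha}\!\int\!\mu(B(x,C\delta))^\alpha df_w\mu(x).
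\]
Each cube $f_w^{-1}Q$ meets at most $C$ cubes of $\cD_{\delta'}$. By Jensen's inequality again, $\sum_Q\mu(f_w^{-1}Q)^{1+\alpha}\le C^\alpha S(\delta')$. This proves~\eqref{e:sub}.

Let $\tau<\tau'<s$. The lower local dimension of $\mu$ is at least $s$ almost everywhere. By Fatou's lemma, we can fix $\delta$ with $\int\log(C\mu(B(x,C\delta)))\,d\mu(x)<\tau'\log\delta$. This integrand is bounded on~$J$, so the integral in \eqref{e:sub} is at most $\delta^{\alpha\tau'}$ for some small $\alpha>0$. Thus $S(\delta^n)\le\delta^{n\alpha\tau'}$ for all~$n$. If $\delta^{n+1}<\rho\le\delta^n$, then a set $F$ as in (R) meets at most $3^d\rho^{-\tau}$ cubes of $\cD_{\delta^n}$. H\"older's inequality gives $\mu(F)\le(3^d\rho^{-\tau}\delta^{n\tau'})^{\alpha/(1+\alpha)}$, which proves~(R).
\end{proof}

\begin{lemma}\label{l:R2}
If $\dim_HJ=s$ and all $f_i$ have the same linear part, then {\upshape(R)} holds.
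\end{lemma}

\begin{proof}
Let $r$ be the common ratio, $\tau<\tau'<s$, $r^n\le\rho<r^{n-1}$, and let $F$ be as in~(R). Let $P$ be the uniform distribution on $A^n$, which has $r^{-sn}$ elements, and let $W=\{w\in A^n:f_w(J)\cap F\ne\emptyset\}$. Then $\mu(F)\le P(W)$. Let $W'$ be the set of words within Hamming distance $\eta n$ of~$W$. The bounded differences inequality~\cite{Mc}, applied to the distance from~$W$, gives
\[
P(W)\,P(A^n\setminus W')\le e^{-\eta^2n/2}.
\]
If $w,w'\in A^n$ differ in at most $\eta n$ places, then $f_{w'}-f_w$ is a constant vector, with at most $\sum_{j\le\eta n}\binom nj(m+1)^{2j}$ possible values. Fix $\eta>0$ so that this is at most $r^{-(\tau'-\tau)n}$ for all~$n$. Then $\bigcup_{w\in W'}f_w(J)$ is covered by $r^{-\tau'n}$ balls of radius~$2\rho$, and each remaining $f_w(J)$ by one such ball. Since $\dim_HJ=s$, at least $r^{-sn}e^{-o(n)}$ balls are needed to cover~$J$. Hence $P(A^n\setminus W')\ge e^{-o(n)}$ and $\mu(F)\le e^{-\eta^2n/2+o(n)}$, uniformly in~$F$.
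\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Rd}]
In both cases $\dim_HJ=s$, so $\dim U=s$ by Proposition~\ref{p:symb}. Lemma~\ref{l:R1} or~\ref{l:R2} gives (R), and Lemma~\ref{l:transfer} gives $\dim_H\cU=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:line}]
Clearly (i) implies (ii), and (ii) implies $s\le1$. If there is an exact overlap of length~$n$, then $J$ is generated by a proper subfamily of $(f_w)_{w\in A^n}$, so $\dim_HJ<s$. Thus (ii) implies~(iii). By \cite{OAI,KK}, in the absence of exact overlaps the self-similar measure on $\R$ with positive weights $p_i$ has dimension $\min\{1,\sum p_i\log p_i/\sum p_i\log r_i\}$. So (iii) gives $\dim_H\mu=s$, and Theorem~\ref{t:Rd} gives~(i).
\end{proof}

\section{Measure of $\cU_\cS$ and continuity of its dimension}\label{s:ae}

The difference of two expansions of a number is a sequence over $D-D$ with value~$0$. A theorem of Shmerkin shows that differences with a positive density of non-zero letters are exponentially unlikely. The difficulty lies in sparse differences, which do occur in the example of Simon and Xiao. We superpose many shifted sparse differences to reach a positive density, and show that they can almost be recovered from their superposition.

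Let $D$ and $q$ be as in Theorem~\ref{t:ae}, and note that $q>2$. Put $\Delta=D-D$, identify $A$ with~$D$, and let $\nu$ be a Bernoulli measure with positive weights~$p_a$. For $z\in\Delta^n$, let $\|z\|$ be the number of non-zero letters, and
\[
v(z):=\sum_{l=1}^nz_lq^{-l},\qquad C_z:=\{u_1u_2\cdots\in D^\infty:u_l+z_l\in D\text{ for all }l\le n\}.
\]
By separation, $v(z)\ne0$ if $\|z\|>0$. We have $\nu(C_z)=\kappa(z):=\prod_l\kappa(z_l)$, where $\kappa(e)=\sum_{a\in D:\,a+e\in D}p_a$. Here $\kappa(0)=1$, $0<\kappa(e)<1$ for $e\in\Delta\setminus\{0\}$, and $\sum_{e\in\Delta}\kappa(e)=\#D$. Since $\#D<q$, we can fix $\theta>1$ with
\[
\theta\kappa(e)\le1\ \text{ for all }e\ne0,\qquad S:=1+\theta(\#D-1)\le q.
\]

\begin{lemma}\label{l:Sh}
We have
\[
\Gamma_n:=\sup_{y\in\R}\ \sum_{z\in\Delta^n:\,|v(z)-y|\le q^{-n}}\kappa(z)\theta^{\|z\|}\le e^{o(n)}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the self-similar measure of $(\Delta,q)$ with weights $\omega_e=\kappa(e)\theta^{\|e\|}/S$. By \cite[Theorem~6.2]{Sh}, exponential separation implies that, for all $\beta>1$,
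\[
\lim_{n\to\infty}\frac{\log\sum_{Q\in\cD_{2^{-n}}}\eta(Q)^\beta}{(\beta-1)\log2^{-n}}=\min\Big\{1,\frac{-\log\sum_e\omega_e^\beta}{(\beta-1)\log q}\Big\}.
\]
As $\omega_e\le1/S$ and $S\le q$, the right-hand side is at least $\log S/\log q$. Letting $\beta\to\infty$, we see that intervals of length $O(q^{-n})$ have $\eta$-measure at most $S^{-n}e^{o(n)}$, uniformly. The sum in the lemma is at most $S^n$ times the measure of such an interval around~$y$.
\end{proof}

We now split a word into connected parts. The \emph{terms} of $z$ are the pairs $(l,z_l)$ with $z_l\ne0$. The term $(l,e)$ has position $l$ and value $eq^{-l}$. A \emph{block} is a non-empty set of terms of~$z$. Its value is the sum of the values of its terms, which is not zero. Two blocks are \emph{comparable} if the quotient of their absolute values lies in $[1/3,3]$.

The \emph{merging procedure} numbers the terms by increasing position and starts with the partition into single terms. Each block is labelled by the smallest number it contains, and pairs of blocks are ordered lexicographically by their two labels, the smaller label first. As long as there is a comparable pair, the first such pair is replaced by its union. At most $2\|z\|$ blocks appear in the course of the procedure. We call $z$ \emph{connected} if it ends with one block.

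\begin{lemma}\label{l:comp}
Let $z\in\Delta^n$ with $z_1\ne0$. Replacing some letters of $z$ by~$0$, one obtains a connected word $z'$ with $z'_1\ne0$ and $|v(z')|\le2|v(z)|$.
\end{lemma}

\begin{proof}
Arrange the final blocks of $z$ by decreasing absolute value. Successive quotients exceed~$3$, so $|v(z)|$ is at least half the largest absolute value. Let $z'$ consist of the final block containing $(1,z_1)$. Then $|v(z')|\le2|v(z)|$. Whenever the procedure for $z$ merges two blocks inside~$z'$, they form the first comparable pair inside~$z'$. So the procedure for $z'$ makes the same merges, and $z'$ is connected.
\end{proof}

Put $R=\max\Delta/(q-2)$. For $0<\delta<1/100$, let $\cP_{n,w}$ be the set of connected words $z\in\Delta^n$ with
\[
z_1\ne0,\qquad\|z\|=w,\qquad|v(z)|\le2Rq^{-n},
\]
that have at most $3\delta w$ terms at positions larger than $(1-\delta)n$.

\begin{proposition}\label{p:count}
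If $\delta$ is small enough, then for all large $n$ and all $w\ge1$,
\[
\kappa(\cP_{n,w}):=\sum_{z\in\cP_{n,w}}\kappa(z)\le\theta^{-w/2}.
\]
\end{proposition}

\begin{proof}
We have $\kappa(\cP_{n,w})\le(2R+1)\Gamma_n\theta^{-w}$, which settles the case $w>\delta^2n$ by Lemma~\ref{l:Sh}. Let $w\le\delta^2n$, and put
\[
k=\lfloor\delta^2n/w\rfloor,\qquad L=kw\in[\delta^2n/2,\delta^2n],\qquad b=\lceil\delta n\rceil.
\]
A \emph{configuration} is a tuple $((z^j,m_j))_{1\le j\le k}$ with $z^j\in\cP_{n,w}$ and $m_j\in\{0,\dots,b-1\}$. Its \emph{mass} is $\prod_j\kappa(z^j)$. We shift the terms of $z^j$ by $m_j$ places to the right. This multiplies their values by $q^{-m_j}$ and does not affect the merging procedure of~$z^j$. Let $\mathcal T$ be the multiset of all $L$ shifted terms.

\smallskip\noindent\emph{Most configurations have few conflicts.}
A \emph{conflict} is a pair of shifted blocks, appearing in the procedures for two different indices $j,j'$, that are comparable or are single terms at the same position. For fixed words $z^1,\dots,z^k$, there are at most $2L^2$ pairs to consider. For each pair and each~$m_j$, at most four values of $m_{j'}$ make the blocks comparable, because $q>2$, and at most one gives equal positions. So the mean number of conflicts over all shifts is at most $10L^2/b\le10\delta L$. Call a configuration \emph{good} if it has at most $20\delta L$ conflicts. The total mass of the good configurations is at least
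\begin{equation}\label{e:lower}
\tfrac12\big(b\,\kappa(\cP_{n,w})\big)^k.
\end{equation}

\smallskip\noindent\emph{Few good configurations give the same $\mathcal T$.}
Fix $\mathcal T$, and number its elements by non-decreasing position. Given a good configuration producing~$\mathcal T$, assign to each element its index~$j$, making any consistent choice for repeated elements. Run the following variant of the merging procedure on~$\mathcal T$. Take the first comparable pair of current blocks that has not been rejected, and ask whether the two blocks have the same index. If so, merge them. If not, reject the pair. Stop when no pair is left to ask about.

Pairs with the same index are never rejected. Therefore the blocks of index $j$ evolve exactly as in the procedure for~$z^j$. As the $z^j$ are connected, the final blocks are the $k$ shifted words. There are $L-k$ positive answers. Each negative answer belongs to a different conflict, so there are at most $a=\lfloor20\delta L\rfloor$ of them. The sequence of answers and $\mathcal T$ determine the final blocks. Each final block determines its pair $(z^j,m_j)$, because $z_1^j\ne0$. Hence $\mathcal T$ comes from at most
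\begin{equation}\label{e:fibre}
k!\sum_{i=0}^a\binom{L-k+i}{i}\le k!\binom{L+a}{a}\le b^ke^{O(\delta\log(1/\delta))L}
\end{equation}
good configurations, where we used $k\le b$. Here and below, implied constants depend only on~$\#\Delta$.

\smallskip\noindent\emph{The multisets $\mathcal T$ have small total mass.}
Call an element of $\mathcal T$ \emph{exceptional} if its position exceeds $n$ or is shared with another element. A good configuration has at most $3\delta L+40\delta L$ exceptional elements, all at positions at most~$2n$. With $a'=\lfloor43\delta L\rfloor$, and since $n\le2L/\delta^2$, there are at most
\begin{equation}\label{e:exc}
\binom{2n\#\Delta+a'}{a'}\le e^{O(\delta\log(1/\delta))L}
\end{equation}
possibilities for the multiset of exceptional elements. The other elements are the terms of a word $Z\in\Delta^n$ with $\|Z\|\ge(1-43\delta)L$, and the mass of the configuration is at most~$\kappa(Z)$. The values of all elements of $\mathcal T$ add up to at most $2Rkq^{-n}$ in absolute value. So, once the exceptional elements are fixed, $v(Z)$ lies in a fixed interval of length $4Rkq^{-n}$. The sum of $\kappa(Z)$ over these $Z$ is at most
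\begin{equation}\label{e:Z}
(2Rk+1)\,\Gamma_n\,\theta^{-(1-43\delta)L}.
\end{equation}

Thus \eqref{e:lower} is at most the product of the bounds \eqref{e:fibre}, \eqref{e:exc} and~\eqref{e:Z}. For a small fixed~$\delta$, this gives
\[
\kappa(\cP_{n,w})^k\le2(2Rn+1)\,\Gamma_n\,\theta^{-3L/4}.
\]
Since $L\ge\delta^2n/2$, Lemma~\ref{l:Sh} shows that the right-hand side is at most $\theta^{-L/2}=\theta^{-kw/2}$ for large~$n$, uniformly in~$w$.
\end{proof}

Let $E=\pi^{-1}(\mathcal C)$. This is the set of $\bu\in D^\infty$ such that $\pi(\bu)$ has an expansion with a different first digit, so $U=\bigcap_{l\ge0}\sigma^{-l}(D^\infty\setminus E)$.

\begin{proposition}\label{p:cover}
For each $\varepsilon>0$, there is a finite set $\cF$ of non-zero words over $\Delta$ with
\[
E\subseteq\bigcup_{z\in\cF}C_z\qquad\text{and}\qquad\sum_{z\in\cF}\|z\|\,\theta^{\|z\|/4}\kappa(z)\le\varepsilon.
\]
\end{proposition}

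\begin{proof}
Call $z\in\Delta^n$ a \emph{near relation} if $z_1\ne0$ and $|v(z)|\le Rq^{-n}$. We have $2R+\max\Delta=qR$. Hence, if $z_1\ne0$ and $|v(z)|\le2Rq^{-n}$, then all non-empty proper prefixes of $z$ are near relations. Let $W(n)$ be the minimum of $\|z\|$ over the near relations of length~$n$. Then $W(n)\to\infty$, since otherwise K\"onig's lemma would give a non-zero word with value~$0$.

Let $\bu\in E$, and take $\bv$ with $\pi(\bv)=\pi(\bu)$ and a different first digit. Every non-empty prefix $z$ of the letterwise difference $\bv-\bu$ is a near relation with $\bu\in C_z$. So we can define
\[
w_n:=\min\{\|z\|:z\in\Delta^n\text{ is a near relation},\ \bu\in C_z\}\in[W(n),n].
\]
Take $\delta$ from Proposition~\ref{p:count}, a large $n_0$, and $n_j=\lfloor(1+2\delta)n_{j-1}\rfloor$. Then $n_{j-1}\le(1-\delta)n_j$. Since $w_{n_j}\le(1+2\delta)^jn_0$, there is a smallest $j\ge1$ with $w_{n_j}\le(1+3\delta)w_{n_{j-1}}$. For this $j$, we have $w_{n_{j-1}}\ge(1+3\delta)^{j-1}W(n_0)$.

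Apply Lemma~\ref{l:comp} to a near relation attaining $w_{n_j}$. The resulting word $z'$ satisfies $\bu\in C_{z'}$ and $\|z'\|\le w_{n_j}$. Its prefix of length $n_{j-1}$ is a near relation, and so has at least $w_{n_{j-1}}$ terms. Hence at most $3\delta\|z'\|$ terms of $z'$ lie beyond position~$n_{j-1}$. Therefore $z'$ belongs to
\[
\cF:=\bigcup\big\{\cP_{n_j,w}:j\ge1,\ w\ge(1+3\delta)^{j-1}W(n_0)\big\}.
\]
This set does not depend on $\bu$, and it is finite because $\cP_{n_j,w}$ is empty for $w>n_j$. By Proposition~\ref{p:count}, the sum in the statement is at most
\[
\sum_{w\ge W(n_0)}\Big(1+\frac{\log w}{\log(1+3\delta)}\Big)\,w\,\theta^{-w/4},
\]
which tends to $0$ as $n_0\to\infty$.
\end{proof}

The last lemma of this section holds for every alphabet--base system.

\begin{lemma}\label{l:stable}
If $Y\subseteq U_\cS$ is compact and $\sigma(Y)\subseteq Y$, then
\[
\liminf_{\cS'\to\cS}\dim_H\cU_{\cS'}\ge\dim Y.
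\]
\end{lemma}

\begin{proof}
By compactness, there is $\gamma>0$ with $|\pi_\cS(\bu)-\pi_\cS(\bv)|\ge2\gamma$ whenever $\bu\in Y$ and $\bv\in A^\infty$ have different first digits. For $\cS'$ close to~$\cS$, the same holds for $\pi_{\cS'}$ with the bound~$\gamma$. Given $\varepsilon>0$, we thus have
\[
|\pi_{\cS'}(\bu)-\pi_{\cS'}(\bv)|\ge\gamma r_w^{1+\varepsilon}
\]
for $\cS'$ close to $\cS$, $\bu\in Y$ and $\bv\ne\bu$, where $w$ is the longest common prefix of $\bu$ and~$\bv$. Hence $Y\subseteq U_{\cS'}$ and $\dim_H\pi_{\cS'}(Y)\ge\dim Y/(1+\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ae}]
Proposition~\ref{p:cover} gives $\nu(E)=0$, hence $\nu(U)=1$. This proves~(i).

For (ii), we use the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}. Suppose that finitely many events $H_\alpha$ depend on independent coordinates, and that numbers $x_\alpha\in[0,1)$ satisfy $\nu(H_\alpha)\le x_\alpha\prod_\beta(1-x_\beta)$, where $\beta$ runs over the other events sharing a coordinate with~$H_\alpha$. Then none of the events occurs with probability at least $\prod_\alpha(1-x_\alpha)$.

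Take uniform weights, a small $\varepsilon$ with $1-\varepsilon\ge\theta^{-1/4}$, and $\cF$ from Proposition~\ref{p:cover}. To the event $\sigma^{-l}C_z$, with $z\in\cF$ and $0\le l<n$, assign $x_z=\theta^{\|z\|/4}\kappa(z)$. This event depends on $\|z\|$ coordinates. The numbers assigned to the events that involve a given coordinate add up to at most~$\varepsilon$. So the product in the hypothesis is at least $(1-\varepsilon)^{\|z\|}\ge\theta^{-\|z\|/4}$, as required. Thus none of the events occurs with probability at least $(1-\varepsilon)^n$. It follows that the subshift of finite type
\[
Y=\{\bu\in D^\infty:\sigma^l\bu\notin C_z\text{ for all }l\ge0,\ z\in\cF\}\subseteq U
\]
has entropy $h(Y)\ge\log((1-\varepsilon)\#D)$. This proves~(ii).

Since $\dim Y=h(Y)/\log q$, Lemma~\ref{l:stable} gives $\liminf_{\cS'\to\cS}\dim_H\cU_{\cS'}\ge s$, where $\cS'=\cS$ is allowed. The similarity dimension is a continuous upper bound, so (iii) follows.
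\end{proof}

\section{Hausdorff dimension of $\cU_\cS$ when $J_\cS$ is an interval}\label{s:int}

We use the notation introduced before Theorem~\ref{t:interval}. Call $k_1\cdots k_n$ \emph{admissible} if there is $x\in\R$ with $T^{l-1}x\in I_{k_l}$ for $1\le l\le n$. Let $Z_n(t)$ be the sum of the weights $(r_{i(k_1)}\cdots r_{i(k_n)})^t$ of the admissible words. Let $t_0$ be the infimum of the $t>0$ for which $Z_n(t)$ decays exponentially. If $t_0>0$, then submultiplicativity gives $1\le Z_n(t_0)\le e^{o(n)}$. These definitions and the next lemma also apply when the $I_k$ are replaced by open subintervals.

\begin{lemma}\label{l:K}
The function $K$ is holomorphic for $\operatorname{Re}t>0$ and has no zero with $\operatorname{Re}t>t_0$. If $t_0>0$, then $K(t_0)=0$.
\end{lemma}

\begin{proof}
The series defining $N(t)$ converge locally uniformly for $\operatorname{Re}t>0$. Let $h_{x^+}=1_{(x,\infty)}$ and $h_{x^-}=1_{[x,\infty)}$. Consider the Banach space of functions $\sum_y\alpha_yh_y$ with norm $\sum_y|\alpha_y|$, where $y$ runs over the one-sided points. The operator $\cL\varphi=\sum_kr_{i(k)}^t(1_{I_k}\varphi)\circ f_{i(k)}$ satisfies
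\[
\cL h_y=g(y)^th_{Ty}+\sum_{c:\ y<\hat c}\varepsilon_c\,g(c)^th_{Tc}.
\]
The first summand defines an operator $\cL_0$ of norm less than~$1$, and the second one has finite rank. Expanding $(1-\cL_0)^{-1}$ as a geometric series shows that $1-\cL$ is invertible if and only if $\det(\mathrm{Id}-N(t))\ne0$. The function $\cL^nh_y$ is a weighted sum of indicator functions of bounded intervals, one for each admissible word. Hence $\|\cL^n\|\le2Z_n(\operatorname{Re}t)$, and $K(t)\ne0$ for $\operatorname{Re}t>t_0$.

Let $t=t_0>0$, and suppose that $1-\cL$ is invertible. Then $(1-\zeta\cL)^{-1}$ is holomorphic for $|\zeta|<1$ and near $\zeta=1$, so its second derivative is bounded on $[0,1)$. Since $\cL^n1_J\ge0$, we get $\sup\cL^n1_J=O(n^{-2})$. Each of the open intervals making up $\cL^n1_J$ has its left end among the at most $pn$ points $T^la_k^+$, $1\le l\le n$. Intervals with the same left end have a common point. Thus $Z_n(t_0)\le pn\sup\cL^n1_J\to0$, a contradiction.
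\end{proof}

\begin{lemma}\label{l:approx}
We have $\dim U\le t_0$. If $t_0>0$, then $U$ contains compact sets $Y$ with $\sigma(Y)\subseteq Y$ and $\dim_H\pi(Y)$ arbitrarily close to~$t_0$.
\end{lemma}

\begin{proof}
Apart from countably many exceptions, the $T$-orbits of the points of $\cU$ stay in $\bigcup_kI_k$. So $M^t(U)\le Z_n(t)$ for all~$n$, and $\dim U\le t_0$.

Let $t_0>0$. Replace $I_k$ by $(a_k+\delta,b_k-\delta)$, and let $K^\delta$, $Z_n^\delta$ and $t_\delta$ be the corresponding objects. The $n$-th iterate of an endpoint, $n\ge1$, moves by $Q\delta$ in the direction of its side, where $Q>1$ is a product of bases. The endpoints themselves move only by~$\delta$. Hence each term of the series $N_{c,c'}$ is unchanged once $\delta$ is small, and $K^\delta\to K$ locally uniformly. By Lemma~\ref{l:K} and Hurwitz's theorem, $K^\delta$ has zeros tending to~$t_0$. Lemma~\ref{l:K} for $K^\delta$ then gives $\liminf_{\delta\to0}t_\delta\ge t_0$.

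Let $X$ be the compact set of points whose orbits stay in $\bigcup_k[a_k+\delta,b_k-\delta]$. Then $Y=\pi^{-1}(X)$ is a compact subset of $U$ with $\sigma(Y)\subseteq Y$. Two points of $X$ whose itineraries first differ after $k_1\cdots k_n$ are at distance at least $\delta r_{i(k_1)}\cdots r_{i(k_n)}$. So, for $t>\dim_HX$, the itineraries of $X$ are covered by finitely many words of total weight less than~$1$. By compactness, every sufficiently long word that is admissible for the smaller intervals starts with one of these words. Every such admissible word is therefore a concatenation of them, followed by a word of bounded length, and $Z_n^\delta(t)$ decays exponentially. Thus $\dim_HX\ge t_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:interval}]
Lemma~\ref{l:approx} gives $\dim_H\cU=t_0$, and the formula follows from Lemma~\ref{l:K}. Lower semicontinuity follows from Lemmas~\ref{l:approx} and~\ref{l:stable}.

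For upper semicontinuity, let $\cS_n\to\cS$, where all attractors are intervals. Passing to a subsequence, we may assume that there are $\alpha,\beta\in A$ such that, for all~$n$, the maps of $\cS_n$ with these indices fix $\min J_{\cS_n}$ and $\max J_{\cS_n}$ respectively. Let $V$ be the set of accumulation points of sequences $(\bu^n)$ with $\bu^n\in U_{\cS_n}$. Then $V$ is compact and $\sigma(V)\subseteq V$.

Let $\bu=u_1u_2\cdots\in V$. Passing to the limit, we see that $\pi(\bu)$ is not in the interior of $f_i(J)$ for $i\ne u_1$, and that $\pi(\bu)\ge\max f_\alpha(J)$ if $u_1\ne\alpha$. So $\alpha^\infty$ is the only possible expansion of $\min J$ in~$V$. Likewise, $\beta^\infty$ is the only possible expansion of $\max J$ in~$V$. If $\bu,\bv\in V$ have the same value and different first digits, then $\pi(\bu)$ is an endpoint of $f_{u_1}(J)$, so $\sigma\bu\in\{\alpha^\infty,\beta^\infty\}$. Therefore $\pi$ is injective on $V$ outside a countable set. Every $\bu\in V\setminus U$ has a shift whose value is an endpoint of some $f_i(J)$. Hence $V\setminus U$ is countable, and $\dim V\le t_0$.

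For $t>t_0$, cover $V$ by finitely many cylinders with $\sum r_w^t<1$. For large~$n$, these cylinders cover $U_{\cS_n}$, and the sum formed with the ratios of $\cS_n$ is still less than~$1$. Lemma~\ref{l:01} gives $\dim_H\cU_{\cS_n}\le t$.
\end{proof}

\end{document}
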